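\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\kd}{\kappa\cdot}

\title{Sharp Bounds on the Asymptotic Growth Velocity\\ of Eden Clusters in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit shape of the Eden model on $\mathbb Z^d$ for large $d$. Kumar and Dhar bounded the growth velocity by two variations of the independent branching process. We give two stronger variations. The first runs the true Eden process in short time windows. The second clips the propagator at one particle per site over times of order $d^{1+o(1)}$. We also prove a matching lower bound, uniformly in the direction. Along the main diagonal the velocity is
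\[
3.01776\sqrt d\,\Big[1-\frac{0.4288}{d}-\frac{0.4852}{d^2}-\frac{28.41+o(1)}{(d\log d)^2}\Big],
\]
where the decimals stand for explicit constants. The last term is of Brunet--Derrida type. It shows that the expansion of the velocity in powers of $1/d$ breaks down after second order. We also show that for large $d$ the boundary of the limit shape has no equation of the form $\sum_i f(u_i)=\text{constant}$, which answers a question of Kumar and Dhar in high dimensions.
\end{abstract}

\section{Introduction}

First passage percolation was introduced by Hammersley and Welsh \cite{HW}. With exponential passage times it is the bond version of Eden's growth model \cite{Eden}. The rescaled cluster converges to a deterministic convex shape \cite{Rich,CD,Kesten}, but the growth velocity is not known exactly in any dimension $d\ge2$. See \cite{ADH} for a review.

Upper bounds on the velocity usually come from counting paths, or equivalently from comparison with the independent branching process (IBP). Refined counts in the plane are in \cite{Janson,AP}. For large $d$, Kesten \cite{Kesten} found the order of the velocity along the axis and the diagonal. Dhar \cite{Dhar88} showed that the axial velocity is asymptotic to $2d/\log d$, and Auffinger and Tang \cite{AT} extended this to other distributions. The IBP bound $3.01776\sqrt d$ on the diagonal velocity \cite{Dhar86,CEG} was shown to be correct to leading order by Martinsson \cite{Mart}. Comparison of the two directions shows that the shape is not a ball in high dimensions \cite{Kesten,CEG,BP}.

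Kumar and Dhar \cite{KD} improved the IBP bound in every direction, guided by the $1/d$ expansion for self-avoiding walks. Their process IBP$_1$ forbids births towards the mother cell. Their process IBP$_2$ clips the short-time propagator to the value one at the origin. They also asked whether the Eden shape, like the IBP shape, has an equation $\sum_i f(u_i)=\text{constant}$. We know of no earlier work that identifies the corrections to the leading order for the Eden model itself.

In this paper we determine these corrections down to the first one that is not a local effect. Backtracking changes the velocity by a relative amount of order $1/d$, and elementary squares by order $1/d^2$. The next correction comes from lack of space. In a time $d^{1+o(1)}$, the fast descendants of a cell spread over only about $e^{L}$ sites, where $L=\frac12d\log d$. Each site holds one cell, so the front behaves like a branching population limited to $e^L$ members. Such a limit lowers the velocity by an amount proportional to $L^{-2}$.

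This last effect was discovered for one-dimensional fronts by Brunet and Derrida \cite{BD}, and proved for such fronts in \cite{BG,MMQ}. We borrow from that literature the use of first and second moments of paths confined to a strip \cite{GHS,BG}. Treating a short time window exactly, and different windows as independent, is the idea of the $n$-tree approximation of Cook and Derrida \cite{CoDe} for directed polymers. Parisi and Slanina \cite{PS} argued from a variational calculation that the $1/d$ expansion for those polymers needs care. The idea of clipping is taken from \cite{KD}.

We state the result in Section 2 and collect the branching estimates in Section 3. Sections 4 and 5 give the two variations, which prove the upper bound. Section 6 proves the lower bound, and Section 7 draws the consequences.

\section{The Eden Model}

Give the bonds of $\mathbb Z^d$ independent exponential weights of mean one. Let $T(x,y)$ be the least total weight of a path from $x$ to $y$. The minimizing path, or geodesic, is almost surely unique. The cluster $B_u=\{x:T(0,x)\le u\}$ is a Markov process in which infection crosses each bond at rate one. Let $\B$ be the limit shape of $B_u/u$, and let
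\[
h(\kappa)=\max_{x\in\B}\kd x ,\qquad \kappa\in\mathbb R^d .
\]
Then $h(\kappa)/|\kappa|$ is the velocity of a flat front with normal $\kappa$, and $h$ determines $\B$. By symmetry and convexity, along an axis or a main diagonal this is also the radial velocity.

Below, $a$ and $b$ range over the $2d$ unit steps. Put
\begin{equation}\label{def}
w_a=e^{\kd a},\qquad Z=\sum_aw_a,\qquad z=\frac{Z+\sqrt{Z^2-4(2d-1)}}2,\qquad D=\sum_a w_a(\kd a)^2 .
\end{equation}
Thus $z+(2d-1)/z=Z$. The IBP bound is $h(\kappa)\le Z$, and the IBP$_1$ bound of \cite{KD} is $h(\kappa)\le z$. The classical count of non-backtracking paths gives $h(\kappa)\le z-1$.

Call $\kappa$ \emph{balanced} if $\kd\nabla z=z-1$. Every ray from the origin contains a balanced point, namely a minimizer of $(z-1)/|\kappa|$ on that ray.

\begin{theorem}
As $d\to\infty$, uniformly over all balanced $\kappa\in\mathbb R^d$,
\begin{equation}\label{main}
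h(\kappa)=z-1-\frac{(z+2d)(3z+2d)}{z^3}-\big(2\pi^2+o(1)\big)\frac{D}{(d\log d)^2}.
\end{equation}
\end{theorem}

For the proof we fix an arbitrary sequence of balanced vectors, one for each $d$, and take $d$ large. The letters $c,C$ denote positive constants independent of $d$ and $\kappa$. Write
\[
L=\tfrac12d\log d,\qquad \tau=\frac{L^2}{D},\qquad \gamma=\frac{(z+2d)(3z+2d)}{z^3},\qquad v=z-1-\gamma-\frac{\pi^2}{2\tau}.
\]
We have to show that $h(\kappa)=v+o(1/\tau)$.

Since $\nabla Z=(1-(2d-1)/z^2)\nabla z$, the quantity $\kd\nabla Z=2\sum_i\kappa_i\sinh\kappa_i$ lies between $Z-3$ and $Z$. The inequalities $\cosh y\le C+\frac12y\sinh y$ and $1\le y\coth y\le1+|y|$ then give
\begin{equation}\label{sizes}
\begin{gathered}
2d\le Z\le Cd,\qquad Z-1\le z\le Z,\qquad w_a\le \frac{Cd}{\log d},\qquad |\kappa_i|\le\log d,\\
cd\le D\le Cd\log d,\qquad cd\log d\le\tau\le Cd\log^2d,\qquad 0<z-1-v\le C/d .
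\end{gathered}
\end{equation}

The propagator and its transform are
\[
G_u(x)=\PP(x\in B_u),\qquad M_u(\kappa)=\sum_xe^{\kd x}G_u(x).
\]
The process can also be built from independent Poisson processes of infection attempts on directed bonds. In that construction disjoint time intervals are independent. Hence $G_{u+u'}\le G_u*G_{u'}$ and $M_{u+u'}\le M_uM_{u'}$. In the other direction, restart the growth at times $u,2u,\dots$ from the most advanced site. The law of large numbers gives
\begin{equation}\label{restart}
h(\kappa)\ge\frac1u\,\E\max_{x\in B_u}\kd x\qquad(u>0).
\end{equation}

We use two standard inequalities for independent weights. By the Harris inequality \cite{Harris}, increasing events are positively correlated. By the BK inequality \cite{BK}, the probability that several decreasing events are witnessed by bond-disjoint finite paths is at most the product of their probabilities.

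\section{The independent branching process}

Let $N_m(x)$ be the number of $m$-step walks from $0$ to $x$. The probability that $m$ weights sum to at most $u$ lies between $e^{-u}u^m/m!$ and $u^m/m!$. Therefore
\[
G_u(x)\le\sum_{m\ge0}N_m(x)\frac{u^m}{m!}=e^{Zu-\kd x}P(X_u=x),
\]
where under $P$ the walk $X$ jumps by $a$ at rate $w_a$. The right side is the mean occupation of $x$ in the IBP.

The coordinates of $X_u$ are independent. Up to sign, each is a Poisson variable of mean $u$ plus an independent variable. The largest atom of that Poisson law is at most $e^{-\min(u,1)}$, and also at most $u^{-1/2}$. The first bound gives
\begin{equation}\label{G1}
G_u(x)\le\exp\big(Zu-\kd x-d\min(u,1)\big).
\end{equation}

\paragraph{Trajectories.}
A trajectory $X$ on $[0,u]$ has jump times $0=t_0<t_1<\dots<t_n\le u$, steps $a_1,\dots,a_n$ and sites $x_i=X_{t_i}$, with $x_0=0$. If $X$ is self-avoiding, give its $i$th bond the weight $t_i-t_{i-1}$ and leave the other weights random. Let $g(X)$ be the probability that $X$ is then a geodesic. If $X$ is not self-avoiding, put $g(X)=0$.

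A \emph{shortcut} for $i<j$ is a path from $x_i$ to $x_j$ that uses no bond of $X$ and has weight less than $t_j-t_i$. Splitting a competing path into its excursions from $X$ shows that $X$ is a geodesic exactly when there is no shortcut. The probability $q_{ij}$ of a shortcut for $i<j$ satisfies
\begin{equation}\label{q}
q_{ij}\le G_{t_j-t_i}(x_j-x_i)\le\sum_{m\ge 0}c^m_{ij},\qquad c_{ij}^m=N_m(x_j-x_i)\frac{(t_j-t_i)^m}{m!}.
\end{equation}
Note that $c^0_{ij}=\one\{x_i=x_j\}$.

Let $X^y$ be the trajectory of the geodesic from $0$ to $y$. The arrival times along a fixed self-avoiding path have density $e^{-t_n}$. So for $F\ge0$,
\begin{equation}\label{count}
\E\sum_{y\in B_u}F(X^y)=\sum_{n}\sum_{a_1,\dots,a_n}\int e^{-t_n}g(X)F(X)\,dt_1\cdots dt_n .
\end{equation}

\paragraph{Removing immediate reversals.}
Put $p_a=(w_a-1/z)/(z-1/z)$. For large $d$ we have $\max_aw_a\le z/4$, which is all that this paragraph needs. Then
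\[
\sum_ap_a=1,\qquad \frac{p_a}{1-p_{-a}}=\frac{w_a}z,\qquad 0<p_a\le\frac14,\qquad \sum_ap_ap_{-a}\le\frac{2d}{z^2}.
\]
Define a law $Q$ on trajectories as follows. The jump times form a Poisson process of rate $z$. Independently of them, $a_1$ has law $p$, and $a_{k+1}$ has law $p$ conditioned to differ from $-a_k$. The density of a non-backtracking trajectory telescopes to
\begin{equation}\label{dens}
e^{-zu+\kd X_u}(1-p_{-a_n}),
\end{equation}
where the last factor is $1$ if $n=0$. Hence \eqref{count} becomes
\begin{equation}\label{spine}
\E\sum_{y\in B_u}e^{\kd y}F(X^y)=e^{(z-1)u}\,\E_Q[RgF],\qquad R=\frac{e^{u-t_n}}{1-p_{-a_n}}\ge1 .
\end{equation}
The time $u-t_n$ is dominated by an exponential variable of rate $z$, and $Q(a_k=a)\le2p_a$. Thus $\E_Qp_{-a_k}=O(1/d)$, and
\begin{equation}\label{R}
\E_Q\big[(R-1)+(R-1)^2\big]=O(1/d),\qquad M_u(\kappa)\le2e^{(z-1)u}.
\end{equation}
The same telescoping shows that, for a non-backtracking word $b_1,\dots,b_k$,
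\begin{equation}\label{word}
Q(a_{i+1}=b_1,\dots,a_{i+k}=b_k)=\big(1+O(d^{-1}+p_{-b_1}+p_{-b_k})\big)\prod_{j=1}^k\frac{w_{b_j}}z .
\end{equation}
Even conditionally on the earlier steps, this probability is at most $2\prod_j(w_{b_j}/z)$.

For long times we need a better bound than \eqref{G1}. Put $u'=\min(u,d)$ and use $G_u\le G_{u'}*G_{u-u'}$. Apply the second Poisson estimate to the first factor and \eqref{R} to the other. This gives
\begin{equation}\label{G2}
G_u(x)\le2\exp\Big((z-1)u-\kd x+2d-\tfrac d2\log\min(u,d)\Big).
\end{equation}

\section{The First Variation: Eden growth in short windows}

Divide time into \emph{windows} of length $s=d^{0.1}$. In the first variation, every cell present at the start of a window grows its own independent Eden cluster during that window. The resulting bound is $h(\kappa)\le\Lambda$, where $e^{\Lambda s}=M_s(\kappa)$. In this section $Q$ is the law of one window. We show that
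\begin{equation}\label{local}
\E_Q\,g=1-\gamma s+o(s/\tau),\qquad \Lambda=z-1-\gamma+o(1/\tau).
\end{equation}
The second statement follows from the first by \eqref{spine} and \eqref{R}, because $1/d$ and $(s/d)^2$ are both $o(s/\tau)$.

\paragraph{Regular windows.}
Put $\epsilon=d^{-0.8}$, and cut the window into equal intervals of length between $\epsilon/3$ and $\epsilon/2$. A \emph{U-turn} is an index $k$ with $a_k=-a_{k-2}$. Call a window \emph{regular} if
\begin{enumerate}
\item[(R1)] each of these intervals contains at least one and at most $Z\epsilon$ jumps;
\item[(R2)] there are at most $d^{0.2}$ U-turns;
\item[(R3)] $|\kd(X_{r+u}-X_r)-Zu|\le d^{0.6}\sqrt u+d^{0.3}$ whenever $0\le r\le r+u\le s$.
\end{enumerate}
We claim that
\begin{equation}\label{irr}
Q(\text{not regular})\le\exp(-d^{0.15}).
\end{equation}
By \eqref{dens} we have $Q\le e^sP$. So it is enough to bound the probability under $P$ by $\exp(-cd^{0.2}/\log d)$.

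For (R1) this is a Poisson tail bound. Under (R1) there are at most $Cds$ steps. A U-turn at $k$ has $P$-probability $2d/Z^2$, and these events are independent within each residue class of $k$ modulo $3$. A binomial tail bound now handles (R2).

For (R3), the process $\kd X$ is compound Poisson. Its jumps are bounded by $\log d$, its mean rate is $Z+O(1)$, and its variance rate is $D$. Bernstein's inequality, with deviation $d^{0.6}\sqrt u$, handles the polynomially many pairs of division points. By (R1), passing to arbitrary times adds an error $O(d^{0.2}\log d)$. This proves \eqref{irr}.

Suppose that a trajectory consists of regular windows. An interval of length at most $s$ lies in two consecutive windows, so (R3) and \eqref{G1} give
\begin{equation}\label{medium}
G_u(X_{r+u}-X_r)\le e^{-\frac d2\min(u,1)}\le e^{-\sqrt d/2}\qquad(d^{-1/2}<u\le s).
\end{equation}
These two sites are therefore neither equal nor adjacent, since $G_u(0)=1$ and $G_u(a)\ge1-e^{-u}$.

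Call a pair $i<j$ \emph{short} if $t_j-t_i\le d^{-1/2}$. For a short pair, (R1) and $N_m\le(2d)^m$ give
\begin{equation}\label{tail}
j-i\le C\sqrt d,\qquad\sum_{m>d^{0.6}}c_{ij}^m\le e^{-d^{0.6}}.
\end{equation}

\paragraph{Short cycles.}
Let $k\ge1$ and $m\ge0$. The term $c^m_{i,i+k}$ vanishes unless $k+m=2\ell$ is even. In that case we claim that
\begin{equation}\label{cycle}
\E_Q\sum_ic^m_{i,i+k}\le ds\Big(\frac{C\ell}d\Big)^{\ell},\qquad
\E_{Q\otimes Q}\sum_{i\ge1:\ t_i\le s<t_{i+k}}c^m_{i,i+k}\le\Big(\frac{C\ell}d\Big)^{\ell}.
\end{equation}
The second expectation is over two independent windows joined end to end.

Given the jump times, the mean of $N_m(x_{i+k}-x_i)$ is at most $2z^{-k}\sum_xN_k(x)N_m(x)e^{\kd x}$. This sum counts closed walks of $2\ell$ steps, with weight $w_a$ on each of the first $k$ steps. The steps of a closed walk can be matched into opposite pairs, and there are at most $(2\ell)^\ell$ matchings. Since $w_aw_{-a}=1$, summing over the direction of one pair gives either $2d$ or $Z$. So the sum is at most $(2\ell Z)^\ell$.

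Let $\Gamma$ be a sum of $k$ independent exponential variables of rate $z$. Then $\E\Gamma^m/m!=\binom{k+m-1}{m}z^{-m}\le4^\ell z^{-m}$. Integrate over the position of $t_i$. The expected sum of $(t_{i+k}-t_i)^m/m!$ is at most $(zs+1)\E\Gamma^m/m!$ in the first case. In the second case it is at most $z\E\Gamma^{m+1}/m!=2\ell\,\E\Gamma^m/m!$. This proves \eqref{cycle}.

\paragraph{Reduction to squares.}
Let $\mathcal L$ be the number of indices $k$ with $x_k=x_{k-4}$. One, two or three consecutive steps may lie on an elementary square. We then call the rest of that square a \emph{detour}. Each step has $2d-2$ detours, each corner has one, and each U-turn has one. Put
\[
\mu=\sum_k\Big[(2d-2)\frac{(t_k-t_{k-1})^3}6+\one\{a_k\ne a_{k-1}\}\frac{(t_k-t_{k-2})^2}2+\one\{a_k=-a_{k-2}\}(t_k-t_{k-3})\Big],
\]
omitting undefined terms. This bounds the probability that some detour is a shortcut.

Every other loop or shortcut closes a walk of at least six steps. A union bound using \eqref{irr}--\eqref{cycle}, summed over $3\le\ell\le d^{0.6}$, gives
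\begin{equation}\label{sq1}
\E_Q(1-g)\le\E_Q(\mu+\mathcal L)+O(s/d^2).
\end{equation}
The terms with $m=0$ and $\ell\ge2$ show in the same way that $Q(\text{not self-avoiding})=O(s/d)$.

For the reverse inequality, let $X$ be regular. All gaps $t_k-t_{k-1}$ are at most $\epsilon$, so
\[
\mu\le C(d^2s\epsilon^3+ds\epsilon^2+d^{0.2}\epsilon)\le Cd^{-0.3}.
\]
Suppose that $X$ is also self-avoiding, and discard the detours that contain a bond of $X$. By \eqref{medium} and \eqref{tail}, each site of $X$ has $O(\sqrt d)$ neighbours on $X$. So each step loses $O(\sqrt d)$ of its detours. A corner loses its detour only if it is part of a U-turn, and a U-turn never loses it. The probabilities that the remaining detours are shortcuts therefore sum to at least $(1-Cd^{-1/2})\mu-Cd^{0.2}\epsilon^2$.

Two remaining detours lie on different squares, so they share at most one bond. If they share none, their events are independent. If they share one, at least one of them has two or three bonds. A given bond lies in at most $2d$ three-bond detours and at most four two-bond detours. The sum of the pairwise intersection probabilities is thus at most $\mu^2+C\mu(d\epsilon^2+\epsilon)$. By Bonferroni's inequality, every regular $X$ satisfies
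\begin{equation}\label{sq2}
1-g\ge\one\{\mathcal L\ge1\}+(1-Cd^{-0.3})\mu-Cd^{-1.4}-Cd^{-0.3}\one\{\text{not self-avoiding}\}.
\end{equation}

A four-step loop is a word $(a,b,-a,-b)$ with $a\perp b$. An overlapping second loop extends it by $(a)$, by $(a,b)$, or by $(b',b,-b')$ for some step $b'$. By \eqref{word}, these patterns have probability $O(d^{-3})$ at each position. Loops with disjoint sets of steps have joint probability $O(d^{-4})$. Hence $\E_Q\mathcal L(\mathcal L-1)=O(s^2/d^2)$.

Now take expectations in \eqref{sq2}. Irregular windows are negligible, because $\mu\le Cds^3$ always. Also $\E_Q\mu=O(s/d)$ by \eqref{cycle}. Together with \eqref{sq1} we obtain
\begin{equation}\label{sq3}
\E_Q(1-g)=\E_Q(\mu+\mathcal L)+O(sd^{-1.3}).
\end{equation}

\paragraph{The contribution of squares.}
For $k+m=4$, integration over $t_i$ gives
\[
\E_Q\sum_i\frac{(t_{i+k}-t_i)^m}{m!}=(zs+O(1))\binom3m z^{-m}.
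\]
By \eqref{word}, at a given position a U-turn has probability $2d/z^2$ and a loop has probability $4d^2/z^4$, both up to a factor $1+O(1/d)$. A corner has probability $1-O(\chi)$, where $\chi=\sum_a(w_a/z)^2$. So
\[
\E_Q(\mu+\mathcal L)=zs\Big[\frac{2d}{z^3}+\frac3{z^2}+\frac{6d}{z^3}+\frac{4d^2}{z^4}\Big]\big(1+O(\chi+d^{-1})\big)=\gamma s\big(1+O(\chi+d^{-1})\big).
\]
Steps with $w_a\le\sqrt d$ contribute $O(d^{-1/2})$ to $\chi$. The others have $\kd a\ge\frac12\log d$, and contribute $O(D/(d\log^3d))$ by \eqref{sizes}. Hence $\chi/d=o(1/\tau)$. With \eqref{sq3}, this proves \eqref{local}.

\paragraph{Displacement in one window.}
Let $V$ be either $Rg$ or $g\one\{\text{regular}\}$, and put $Q_V=VQ/\E_QV$. Let $Y=(z-1)s-\kd X_s$. We claim that under $Q_V$,
\begin{equation}\label{mom}
\E Y=O(\log d),\qquad \E Y^2\sim Ds,\qquad \E e^{|Y|/\sqrt{Ds}}\le C,\qquad \E|X_s-\E X_s|^2\le Cds .
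\end{equation}

We first work under $Q$. Let $|y|\le(\log d)^{-2}$. Replacing $\kappa$ by $(1+y)\kappa$ multiplies $w_a$, $z$ and $1-p_a$ by $1+O(|y|\log d)$. The function $y\mapsto z((1+y)\kappa)$ has derivative $z-1$ at $0$. Differentiating $z+(2d-1)/z=Z$ twice shows that its second derivative is $(1+o(1))D$ in this range. Thus
\begin{equation}\label{taylor}
z((1+y)\kappa)-1=(1+y)(z-1)+(1+o(1))Dy^2/2 .
\end{equation}
Comparing the densities \eqref{dens} at the two parameters gives
\[
\log\E_Qe^{-yY}=(1+o(1))Dsy^2/2+O(|y|\log d).
\]
So $\E_QY=O(\log d)$, and the moment generating function of $Y/\sqrt{Ds}$ converges everywhere to that of a standard normal variable.

Next put $Z_i=2\cosh\kappa_i$, and let $e_i$ be the $i$th unit vector. As a function of $Z$, the root $z$ is concave with slope between $1$ and $2$. Hence $z(\kappa+ye_i)-z\le y\,\partial_iz+Cy^2Z_i$ for $|y|\le1$. Compare densities again, with $y=\pm(Z_is)^{-1/2}$. This shows that $e_i\cdot X_s-s\,\partial_iz$ has fourth moment $O((Z_is)^2)$ under $Q$.

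Finally, $\E_Q[|V-1|+(V-1)^2]=O(s/d)$ by \eqref{R}, \eqref{local} and \eqref{irr}. H\"older's inequality gives $|\E_Q(V-1)Y|\le C(s/d)^{3/4}\sqrt{Ds}=o(1)$. The other three claims in \eqref{mom} follow by Cauchy--Schwarz and $\sum_iZ_i=Z$.

We shall use \eqref{mom} through the invariance principle for triangular arrays. Take independent windows of law $Q_V$, a number $v'=z-1+O(1/d)$, and a scale $\rho$ with $d^{0.8}\le\rho\le L$. Then the process
\begin{equation}\label{donsker}
r\longmapsto \rho^{-1}\big(v'u-\kd X_u\big)\big|_{u=r\rho^2/D},
\end{equation}
observed at the ends of windows, converges to standard Brownian motion on bounded intervals. Indeed, the number $\rho^2/(Ds)$ of windows tends to infinity, and the exponential moment gives Lindeberg's condition. The rescaled drift is $O(\rho\log d/(Ds))=o(1)$. If the windows are regular, the convergence includes the intermediate times, since by (R3) the oscillation within a window is $O(d^{0.65})$.

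\section{The Second Variation: clipping at long times}

The first variation still allows many cells on one site. We now replace its propagator by $1$ wherever a line of descent falls back by slightly more than $L$. We prove that for every $\eta>0$ and all large $d$ there is $\theta\in(0,1)$ with
\begin{equation}\label{upper}
M_u(\theta\kappa)\le\exp\big(\theta(v+\eta/\tau)u+\log^3d\big)\qquad\text{for all }u\ge0 .
\end{equation}
By Markov's inequality and the shape theorem, this gives $h(\kappa)\le v+\eta/\tau$, which is the upper bound in \eqref{main}. In this section and the next, constants may depend on $\eta$ unless they are called absolute.

\paragraph{A Brownian estimate.}
Choose $\delta,\omega>0$ with $\omega(1+\delta)<\pi$ and $\omega^2/2\ge\pi^2/2-\eta/3$. Put $\phi=(\pi-\omega(1+\delta))/2$ and $\beta=\omega\cot\phi$. Let $W$ be a standard Brownian motion and $\underline W$ its running minimum. By It\^o's formula,
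\[
e^{\omega^2r/2+\beta\underline W_r}\sin\big(\omega(W_r-\underline W_r)+\phi\big)
\]
is a martingale, because the choice of $\beta$ cancels the $d\underline W$ term. Stop it when $W-\underline W$ first exceeds $1+\delta$. Until then the sine is at least $\sin\phi$. Therefore
\begin{equation}\label{BM}
\E\Big[e^{\beta W_A};\ \max_{r\le A}(W_r-\underline W_r)\le1+\delta\Big]\le e^{\beta(1+\delta)-\omega^2A/2}.
\end{equation}
Fix $A$ so large that $\beta(1+\delta)+1\le\eta A/3$. Put $\theta=1-\beta/L$, $K=\lceil A\tau/s\rceil$ and $\Delta=Ks$.

\paragraph{Chains.}
Use the Poisson construction of the process. A site $y$ lies in $B_\Delta$ exactly when there is a chain $0=y_0,y_1,\dots,y_K=y$ such that infection can pass from $y_{j-1}$ to $y_j$ during the $j$th window, for each $j$. Put $S_j=\Lambda js-\kd y_j$. A given chain has probability
\[
\prod_jG_s(y_j-y_{j-1})=e^{S_K}\prod_j\nu(y_j-y_{j-1}),\qquad \nu(y)=e^{\kd y-\Lambda s}G_s(y).
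\]
By \eqref{spine}, $\nu$ is the law of $X_s$ under $Q_V$ with $V=Rg$. Let $\bar y$ be its mean, and let $\E_\nu$ refer to the random walk with step law $\nu$. By \eqref{mom}, $\E_\nu e^{\xi S_1/L}\le1+Cs/\tau$ for $0\le\xi\le2\beta$. Hence
\begin{equation}\label{ui}
\E_\nu e^{\xi S_j/L}\le C\qquad(j\le K,\ 0\le\xi\le2\beta).
\end{equation}

Put $\varrho=(d\tau\log d)^{1/2}$. Call a chain \emph{central} if $|y_j-j\bar y|\le\varrho$ for all $j$. Call it \emph{crowded} if it is central and $S_j-S_i>(1+\delta)L$ for some $i<j$. We estimate
\begin{equation}\label{target}
e^{-\theta\Lambda\Delta}M_\Delta(\theta\kappa)=\E\sum_{y\in B_\Delta}e^{-\theta(\Lambda\Delta-\kd y)}
\end{equation}
according to whether $y$ is reached by a crowded chain.

For crowded chains, take a union bound over $i$, $j$, $y_i$ and $y_j$ only. Bound the probability of passing from $y_i$ to $y_j$ by $1$. This is the clipping. The displacement $y_j-y_i$ lies in a fixed Euclidean ball of radius $2\varrho$. The number of lattice points in that ball is at most
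\[
\big(C(1+\varrho/\sqrt d)\big)^d=e^{(1+o(1))L},
\]
because $\tau=d^{1+o(1)}$. The sums over the parts before $i$ and after $j$ are bounded by \eqref{ui} with $\xi=\beta$. So these sites contribute at most
\[
CK^2e^{(1+o(1))L-\theta(1+\delta)L}=o(1).
\]

The other sites contribute at most $\E_\nu[e^{\beta S_K/L};\text{not crowded}]$. By Doob's inequality and \eqref{mom}, the walk fails to be central with probability at most $CKds/\varrho^2=o(1)$. By Cauchy--Schwarz and \eqref{ui}, this event contributes $o(1)$. What remains is at most
\[
\E_\nu\Big[e^{\beta S_K/L};\ \max_{i<j}(S_j-S_i)\le(1+\delta)L\Big].
\]
The integrand is a bounded upper semicontinuous function of the rescaled path. By \eqref{donsker} with $\rho=L$, the limit superior is at most the left side of \eqref{BM}.

For large $d$, then, \eqref{target} is at most $\exp(-(\pi^2/2-2\eta/3)A)$. Since $\Delta/\tau\to A$ and $\theta\to1$, \eqref{local} gives
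\[
M_\Delta(\theta\kappa)\le e^{\theta(v+\eta/\tau)\Delta}.
\]
For $u<\Delta$, apply \eqref{R} at $\theta\kappa$ and use \eqref{taylor} and \eqref{sizes}. This gives
\[
\log M_u(\theta\kappa)\le\theta(z-1)u+O(1)\le\theta vu+O(\log^2d).
\]
Submultiplicativity of $M_u$ now proves \eqref{upper}.

\section{The matching lower bound}

Fix $\eta>0$. We first count geodesics that move at speed $v$ and never fall back by as much as $L$. We then show that a path of this speed exists with high probability, and apply \eqref{restart}. The numbers $\delta\in(0,\frac12)$ and $A\ge1$ are chosen anew below, depending only on $\eta$.

\paragraph{A strip of varying width.}
Join independent windows of law $\widetilde Q=Q_V$, where $V=g\one\{\text{regular}\}$. Each window is regular and self-avoiding, and $\widetilde Q\le2Q$.

At each boundary between two windows, let $\Psi$ be the sum of $c_{ij}^m$ over the short pairs that straddle the boundary and over all $m\ge0$ with $j-i+m\le2d^{0.6}$. It depends only on these two windows. By \eqref{cycle},
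\begin{equation}\label{psi}
\E\Psi=O(1/d).
\end{equation}
At time $0$ put $\Psi=0$.

Group the windows into $I$ \emph{stages}, with widths $\rho_1,\dots,\rho_I$. The first width is the number $2^{-j}(1-\delta)L$, $j$ an integer, that lies in $[d^{0.8},2d^{0.8})$. The widths double until they reach $(1-\delta)L$. They keep this value for $\lceil d^{0.9}\rceil$ stages, and then halve until they return to $\rho_1$. Stage $i$ has $\lceil A\rho_i^2/(Ds)\rceil$ windows. The number of stages and the total duration $t$ satisfy
\begin{equation}\label{time}
I\sim d^{0.9},\qquad t\sim A(1-\delta)^2I\tau=o(d^2).
\end{equation}

Put $S(u)=\rho_1/2+vu-\kd X_u$ and $J_i=[\rho_i/4,3\rho_i/4]$, with $J_{I+1}=J_I$. Stage $i$ \emph{succeeds} if
\begin{enumerate}
\item[(i)] $S$ stays in $(0,\rho_i)$ during the stage and ends in $J_i\cap J_{i+1}$;
\item[(ii)] within the stage, $S$ changes by at most $L/100$ over any time at most $d^{1-\delta/2}$;
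\item[(iii)] the values of $\Psi$ at the left ends of its windows sum to at most $1/4$;
\item[(iv)] given its last window, $\Psi$ at its right end has conditional mean at most $d^{-1/2}$.
\end{enumerate}
In (iv) the mean is over an independent next window, also when $i=I$.

Condition on any past in which all earlier stages succeeded. Then stage $i$ starts in $J_i$, and $J_i\cap J_{i+1}$ has length at least $\rho_i/8$. Use \eqref{donsker} with $\rho=\rho_i$ and the sine expansion of the heat kernel on $(0,1)$. It follows that (i) has probability at least $2c_0e^{-\pi^2A/2}$, with an absolute $c_0>0$. This is uniform in $i$ and in the starting point, since \eqref{donsker} holds along every sequence of scales.

Condition (ii) fails with probability $o(1)$, by \eqref{donsker} with $\rho=L$ and because $d^{1-\delta/2}=o(\tau)$. By Markov's inequality, \eqref{psi} and condition (iv) for the previous stage, (iii) fails with probability $O(d^{-1/2}+\tau/(sd))=o(1)$. Likewise (iv) fails with probability $O(d^{-1/2})$. So the event $\mathcal S$ that all stages succeed has probability at least
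\begin{equation}\label{succ}
\big(c_0e^{-\pi^2A/2}\big)^I.
\end{equation}

\paragraph{Trajectories in the strip have few shortcuts.}
On $\mathcal S$ we have
\begin{equation}\label{goodA}
\kd X_u\le vu+d^{0.8}\quad(0\le u\le t),\qquad \kd X_t\ge vt-d^{0.8}.
\end{equation}
We claim that also
\begin{equation}\label{goodB}
G_{t_j-t_i}(x_j-x_i)\le e^{-\frac d2\min(t_j-t_i,1)}\qquad\text{for every pair $i<j$ that is not short.}
\end{equation}
Write $u=t_j-t_i$. For $u\le s$ this is \eqref{medium}. For $u>s$ we use \eqref{G2}. Since $(z-1-v)t=o(d)$, it gives
\[
\log G_u(x_j-x_i)\le S(t_j)-S(t_i)+3d-\tfrac d2\log\min(u,d).
\]
If $u>d^{1-\delta/2}$, the increment of $S$ is at most $(1-\delta)L$, while the term subtracted is at least $(1-\delta/2)L$.

If $s<u\le d^{1-\delta/2}$, the term subtracted is at least $L/10$, and the increment is at most $L/50$. The latter follows from (ii) when the interval meets at most two stages. Otherwise every stage that it contains has duration $o(\tau)$, hence width $o(L)$. The two end stages then have width $o(L)$ too, and (i) applies. In both ranges the right side is below $-d$, which proves \eqref{goodB}.

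Call $i<j$ a \emph{cross pair} if $t_i$ and $t_j$ lie in different windows. On $\mathcal S$ a cross pair has $x_i\ne x_j$. This follows from the $m=0$ terms in (iii) if the pair is short, and from \eqref{goodB} otherwise. Thus $X$ is self-avoiding.

The number of pairs is polynomial in $d$. So \eqref{q}, \eqref{tail}, \eqref{goodB} and (iii) show that each cross pair has $q_{ij}\le\frac12$, and that their sum is at most $I/4+o(1)$.

The absence of a shortcut is an increasing event in the weights off $X$. For the pairs within one window, the probability of no shortcut is at least the value of $g$ for that window alone, since now more bonds are forbidden. By the Harris inequality,
\begin{equation}\label{harris}
g(X)\ge\prod_{\text{windows}}g\ \prod_{\text{cross pairs}}(1-q_{ij})\ge e^{-I}\prod_{\text{windows}}g\qquad\text{on }\mathcal S .
\end{equation}

\paragraph{First moment.}
Let $\mathcal N$ be the number of sites $y\in B_t$ whose geodesic $X^y$ satisfies \eqref{goodA} and \eqref{goodB}. By \eqref{dens}, a concatenation of independent $Q$-windows has density at most $e^{-zt+\kd X_t}$. Hence \eqref{count}, \eqref{succ}, \eqref{goodA} and \eqref{harris} give
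\[
\E\mathcal N\ge e^{(z-1-v)t-d^{0.8}}\big(\E_Q\,g\one\{\text{regular}\}\big)^{t/s}\big(c_0e^{-1-\pi^2A/2}\big)^I .
\]
By \eqref{local}, \eqref{irr} and \eqref{time}, the logarithm of the right side is
\[
\frac t\tau\Big[\frac{\pi^2}2-\frac{\pi^2}{2(1-\delta)^2}-\frac{1-\log c_0}{A(1-\delta)^2}+o(1)\Big].
\]
Put $\lambda=\eta t/\tau$, which is of order $d^{0.9}$. Choosing $\delta$ small and $A$ large, we get $\E\mathcal N\ge e^{-\lambda}$.

\paragraph{Second moment.}
Here we use the upper bound. By \eqref{upper}, $M_u(\theta\kappa)\le e^{\theta vu+2\lambda}$ for $u\le t+1$. Let $H=\{y:\kd y\ge vt-d^{0.8}\}$, and let $r$ range over the multiples of $1/d$ in $[0,t]$. Then
\[
\Phi(r,x):=\sum_{y\in H}G_{t-r}(y-x)\le e^{\theta(\kd x-vr)+3\lambda},
\]
and consequently
\begin{equation}\label{through}
\sum_{r,x}G_{r+1/d}(x)\Phi(r,x)\le(dt+1)e^{v/d+5\lambda}\le e^{6\lambda}.
\end{equation}

Two geodesics counted by $\mathcal N$ agree up to some site $x$ and share no bond afterwards. Choose $r$ with $r\le T(0,x)<r+1/d$. By \eqref{goodA}, $\Phi(r,x)\le e^{4\lambda}$. The common part has weight at most $r+1/d$, and each branch has weight at most $t-r$. The BK inequality and \eqref{through} give $\E\mathcal N^2\le e^{10\lambda}$. Therefore
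\begin{equation}\label{pz}
\PP(\mathcal N\ge1)\ge e^{-12\lambda}.
\end{equation}

\paragraph{Many starting points.}
Put $u_1=64\lambda/d$, which lies between $d^{-1/2}$ and $1$. Give each site $y$ the deadline
\[
\sigma(y)=\sup\big(\{u_1\}\cup\{u:G_u(y)\le e^{-32\lambda}\}\big).
\]
By continuity of $G_u(y)$ in $u$, and by the IBP bound,
\begin{equation}\label{dead}
G_{\sigma(y)}(y)\le G_{u_1}(y)+e^{-32\lambda},\qquad\sum_yG_{u_1}(y)\le e^{2du_1}=e^{128\lambda}.
\end{equation}

Let $\mathcal A_x$ be the event that some self-avoiding path of weight at most $t$ leads from $x$ to $x+H$ and reaches each of its sites $x+y$ within time $\sigma(y)$. This event is decreasing. By \eqref{goodB} with $i=0$, the event $\mathcal N\ge1$ implies $\mathcal A_0$. So $\PP(\mathcal A_x)\ge e^{-12\lambda}$ by \eqref{pz}.

Suppose that $\mathcal A_x$ and $\mathcal A_{x'}$ both occur, where possibly $x=x'$. If their paths meet, follow the second path to its first site $y$ on the first path, and cut the first path at $y$. This gives three bond-disjoint paths. Applying BK both in this case and in the disjoint case,
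\[
\PP(\mathcal A_x\cap\mathcal A_{x'})\le\PP(\mathcal A_0)^2+\sum_{r,y}G_{r+1/d}(y-x)\,\Phi(r,y-x)\,G_{\sigma(y-x')}(y-x').
\]
Let $\Xi$ be any finite set of at least $e^{160\lambda}$ sites. Sum over $x'\in\Xi$ using \eqref{dead}, and then use \eqref{through}. We find
\[
\operatorname{Var}\sum_{x\in\Xi}\one_{\mathcal A_x}\le|\Xi|e^{6\lambda}\big(e^{128\lambda}+|\Xi|e^{-32\lambda}\big)\le2|\Xi|^2e^{-26\lambda}.
\]
By Chebyshev's inequality, some $\mathcal A_x$ with $x\in\Xi$ occurs with probability at least $1-2e^{-2\lambda}$.

It remains to grow such a set. By reflection we may assume that all $\kappa_i\ge0$, so that $\kd x\ge0$ on the cube $\{0,1\}^d$. A set of $m$ sites of this cube has at least $m(d-\log_2m)$ boundary bonds within the cube \cite{Hart}. Until it reaches $2^{d/2}$, the number of infected sites of the cube therefore dominates a Yule process of rate $d/2$. At time $u$, that process has size at most $m$ with probability at most $me^{-du/2}$.

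Take $u_2=324\lambda/d$, and note that $e^{160\lambda}<2^{d/2}$. With probability at least $1-e^{-2\lambda}$, the set $\Xi=B_{u_2}\cap\{0,1\}^d$ has at least $e^{160\lambda}$ sites. By the Markov property, the later growth is first passage percolation from $B_{u_2}$ with fresh weights. Hence $B_{t+u_2}$ meets $H$ with probability at least $1-3e^{-2\lambda}$.

The maximum in \eqref{restart} is never negative, so
\[
h(\kappa)\ge(1-3e^{-2\lambda})\frac{vt-d^{0.8}}{t+u_2}\ge v-\frac{C_0\lambda}t=v-\frac{C_0\eta}\tau .
\]
Here $C_0$ is absolute, because $v/d$ is bounded by an absolute constant. Since $\eta$ was arbitrary, the theorem is proved. \qed

\section{Velocities and the equation of the shape}

\paragraph{The diagonal.}
Take $\kappa=(k,\dots,k)$ and write $y=1/\cosh k$. Iterating $z=Z-(2d-1)/z$ gives
\[
z-1=2d\cosh k-(1+y)+\frac{y-y^3}{2d}+O(d^{-2}),\qquad \gamma=\frac{y(1+y)(3+y)}{2d}+O(d^{-2}).
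\]
Let $\alpha\approx1.19968$ solve $\alpha\tanh\alpha=1$, and put $\zeta=1/\cosh\alpha\approx0.55243$. The function $\cosh k/k$ has its minimum $\sinh\alpha$ at $k=\alpha$, and its second derivative there is also $\sinh\alpha$. The derivative of $-(1+y)/k$ there is $(1+2\zeta)/\alpha^2$.

The minimizer of $(z-1)/k$ is thus $\alpha+O(1/d)$, and $D/z\to\alpha^2$. Expanding the minimum to second order and using \eqref{main}, we obtain
\begin{equation}\label{diag}
\frac{v_{\rm diag}}{2\sqrt d\,\sinh\alpha}=1-\frac{\zeta(1+\zeta)}{2d}-\frac{\zeta^2}{d^2}\Big[\frac{(1+\zeta)^2}2+\frac{(1+2\zeta)^2}{8\alpha^2}\Big]-\frac{2\pi^2\alpha^2+o(1)}{(d\log d)^2}.
\end{equation}
This is the formula in the abstract. The leading term is Martinsson's result \cite{Mart}. For the IBP$_1$ bound the coefficient of $-1/d$ is $\zeta^2/2\approx0.1526$, about a third of the true value $0.4288$. By \eqref{diag}, no polynomial in $1/d$ approximates $v_{\rm diag}/\sqrt d$ with error $O(d^{-2-c})$, for any $c>0$.

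\paragraph{The axis.}
For a balanced $\kappa=ke_1$ with $k>0$, we have $k\sim\log d$, $z\sim2d$ and $D/z\sim\log d$. Hence
\[
v_{\rm axis}=\frac{z-1}k\Big[1-\frac{(z+2d)(3z+2d)}{z^4}-\frac{2\pi^2+o(1)}{d^2\log d}\Big].
\]
The last correction is larger than on the diagonal by a factor of order $\log d$.

\paragraph{The shape has no additive equation.}
We show that, for large $d$, there is no function $f$ such that $\partial\B$ is a level set of $\sum_if(u_i)$. The function $f$ may depend on $d$ and need not be convex. For $u\in\mathbb R^d$ put
\[
F_0(u)=\min_\kappa(Z-\kd u)=\sum_i\Big[\sqrt{4+u_i^2}-u_i\sinh^{-1}\frac{u_i}2\Big],\qquad U(u)=\frac1d\sum_i\sqrt{4+u_i^2}.
\]
Also put $F_1(u)=\min_\kappa(z-1-\kd u)$ and $\B_1=\{F_1\ge0\}$. Here $\kappa$ ranges over all of $\mathbb R^d$. The theorem gives
\begin{equation}\label{sandwich}
(1-Cd^{-2})\B_1\subset\B\subset\B_1 .
\end{equation}

Let the coordinates of $u$ be bounded independently of $d$. For all $\kappa$ we have $z-1=Z-1-2d/Z+O(1/d)$ and $0\le Z-z\le1$. The Hessian of $Z$ is at least twice the identity, so the minimizers defining $F_0$ and $F_1$ are a bounded distance apart. Between them the gradient of $2d/Z$ is $O(d^{-1/2})$. At the first minimizer $Z=dU$. Hence $F_1=F_0-1-2/U+o(1)$.

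Rescaling $u$ by $1+O(d^{-2})$ changes this expression by $o(1)$. So \eqref{sandwich} implies, for such $u$,
\begin{equation}\label{shape}
F_0(u)=1+\frac2{U(u)}+o(1)\qquad(u\in\partial\B).
\end{equation}

Let $u$ and $u'$ be the points of $\partial\B$ whose first $2\lfloor d/2\rfloor$ and $2\lfloor d/4\rfloor$ coordinates, respectively, are equal and positive, the rest being zero. Their coordinates are bounded, since $F_0\ge F_1\ge0$ at both points. By \eqref{shape}, $F_0/d\to0$ at both. Therefore
\[
U(u)\to2\cosh\alpha\approx3.62,\qquad U(u')\to1+\cosh\alpha'\approx3.45,
\]
where $\alpha'\approx1.543$ solves $\alpha'\tanh(\alpha'/2)=1$.

Form $u''$ from half of the nonzero coordinates of $u$, half of those of $u'$, and zeros. Every sum $\sum_if(u''_i)$ is the average of the corresponding sums for $u$ and $u'$. An additive equation would therefore put $u''$ on $\partial\B$. But $F_0$ and $U$ are also sums of this kind, and $2/U$ is strictly convex in $U$. So \eqref{shape} cannot hold at all three points, which is a contradiction.

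\section{Summary and discussion}

We have determined the Eden front velocity in every direction, for large $d$, up to and including its first nonlocal correction. Eden growth in short windows accounts for backtracking and for elementary squares. Clipping at the time scale $\tau$ accounts for the limited number of available sites. The lower bound shows that nothing else contributes at this precision.

The analogy with self-avoiding walks thus holds for two orders and then fails. The connective constant has an asymptotic expansion to all orders in $1/d$ \cite{HS}. The diagonal Eden velocity does not, because a term of relative order $(d\log d)^{-2}$ intervenes. The additive form of the IBP shape is lost earlier, at relative order $1/d$.

Our estimates are asymptotic and give no explicit threshold in $d$. In particular, they do not provide new numerical bounds for the dimensions $2\le d\le5$ tabulated in \cite{KD}. The count of lattice points in Section 5 suggests that the next term comes from replacing $L$ by $L+O(d\log\log d)$. We have not proved this.

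\end{document}
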